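# Untwisting quandle products: virtual specialness, residual finiteness and CAT(0) geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quandle products, introduced by Genevois, generalise graph products, cactus groups and the trickle groups of Bellingeri, Godelle and Paris. We prove that a quandle product of finitely many groups with finite holonomy is a virtual retract of a finite extension of a graph product of copies of its factors. We deduce that every trickle group on a finite graph is virtually compact special, hence linear and residually finite. We also prove Genevois's conjecture on quandle products of CAT(0) and cocompactly cubulated groups, and determine exactly when a quandle product of finitely many groups is residually finite. The structure theorem holds for a larger class of products, in which the essential requirement is that the twisting be acyclic. An example shows that this requirement cannot be dropped.

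## 1. Introduction

A *quandle product* [G] is generated by groups $G_i$, its *factors*, indexed by a poset. For two factors, either no relation is imposed, or they commute, or the higher one conjugates the lower one onto factors below it. Composing these isomorphisms gives the *holonomy groups* $\operatorname{Hol}(i)\le\operatorname{Aut}(G_i)$. The *trickle groups* of [BGP] are the quandle products of cyclic groups with trivial holonomy [G, Theorem 1.4].

**All products in our results have finitely many factors.** This restriction is needed: Thompson's group $F$ is a trickle group on an infinite graph [BGP] and is not residually finite.

### Previous results

Genevois [G] proved that quandle products have quasi-median Cayley graphs and are iterated semidirect products of graph products over possibly infinite graphs. He deduced that trickle groups on finite graphs are cocompactly cubulated. His guiding principle is that, with trivial holonomy, quandle products should behave as well as direct and free products. He left open residual finiteness, virtual specialness, finiteness properties and the preservation of CAT(0) geometry. Residual finiteness of trickle groups is also asked about in [BGP, Question (3)].

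For graph products, the following are known to pass from the factors to the product:

- residual finiteness [Gr] and linearity over $\mathbb C$ [BN];
- type $F_n$ [Al2, Co];
- being CAT(0) or cocompactly cubulated [G2];
- being virtually compact special [HWY].

With twisting, linearity or specialness was known for particular families. Cactus groups virtually embed in right-angled Coxeter groups [Mo] and are virtually compact special [G3]. Cactus groups of finite Coxeter groups are linear [Yu]. Virtual cactus groups are virtually compact special [Dh]. Most recently, Gobet [Go] proved that trickle groups on a *complete* graph are linear, and noted that his representation has no obvious extension to other graphs. Related results are Needham's criterion for residual finiteness of graph-wreath products [Ne], and Li's specialness theorem for graphs of cube complexes whose gluing maps extend to isometries of the vertex spaces [Li].

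### New results

In §2 we define *triangular products*, a class containing all quandle products of finitely many groups.

**Theorem A.** *Let $Q$ be a triangular product with finite holonomy groups. There are a graph product $P$ over a finite graph, whose vertex groups are copies of factors of $Q$, and a finite group $F$ acting on $P$ by permuting the vertex groups, such that $Q$ is isomorphic to a retract of a finite-index subgroup of $P\rtimes F$.*

A group is *virtually compact special* if a finite-index subgroup is the fundamental group of a compact cube complex admitting a local isometry to the Salvetti complex of a right-angled Artin group. Such a group embeds in some $GL_n(\mathbb Z)$ [HW].

**Theorem B.** *Let $Q$ be a triangular product with finite holonomy groups.*

1. *If every $G_i\rtimes\operatorname{Hol}(i)$ acts geometrically on a CAT(0) space, then so does $Q$. The same holds for CAT(0) cube complexes.*
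2. *If every $G_i$ is virtually compact special, then so is $Q$.*

For trivial holonomy, part (1) proves [G, Conjecture 9.7]. Finite and cyclic groups have finite automorphism groups, so part (2) gives the following.

**Corollary C.** *Every quandle product of finitely many finite or cyclic groups is virtually compact special. In particular, every trickle group on a finite graph virtually embeds in a right-angled Artin group, is linear over $\mathbb Z$, and is residually finite.*

This answers [G, Question 9.5] and, for finite graphs, the residual finiteness question of [BGP]. It covers the cactus groups of all Coxeter systems of finite rank.

For residual finiteness we need no assumption on the holonomy.

**Theorem D.** *A quandle product of finitely many groups is residually finite if and only if $G_i\rtimes\operatorname{Hol}(i)$ is residually finite for every $i$. In particular, every quandle product of finitely many finitely generated residually finite groups is residually finite.*

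The case of trivial holonomy was asked in [G, §9].

**Corollary E.** *Let $Q$ be a triangular product with finite holonomy groups.*

1. *$Q$ is linear over $\mathbb C$ if and only if its factors are.*
2. *$Q$ is of type $F_n$ if and only if its factors are.*
3. *If the factors are finitely generated, then $Q$ quasi-isometrically embeds in a finite product of trees of spaces whose vertex spaces are quasi-isometric to factors.*

Parts (2) and (3) answer [G, Questions 9.10 and 9.13]. In §7 we show that Theorem A fails without finite holonomy or without acyclicity.

### Method

Each factor acts only on its star in the defining graph. We enlarge the graph, keeping it finite, so that these partial actions extend to an action of the whole group. For cactus groups the symmetric group supplies such an action, and for complete graphs no enlargement is needed. In general we build it by induction, using an extension theorem in the spirit of Hrushovski [Hr] and Abdenbi–Wise [AW].

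Several ideas have earlier sources. The formula for the embedding is modelled on [Mo, BCL]. Lemma 3.4 is an algebraic form of Haglund and Wise's canonical completion [HW]; compare [Sh]. Applying it a second time to an enlarged system is analogous to Niblo's doubling trick [Ni]. The spaces in §6 adapt constructions for graph products [JS, G2], and §7 uses Wise's anti-torus argument [Wi].

## 2. Triangular products

Graphs are simplicial. We write $i\sim j$ for adjacency, and $\operatorname{st}(j)$ for the subgraph induced on $j$ and its neighbours.

A *labelled graph* has a group $G_i$, possibly trivial, at each vertex $i$. Its *letters* are the elements of $\bigsqcup_iG_i$. An *automorphism* is a permutation of the letters that maps vertex groups isomorphically to vertex groups and induces an automorphism of the graph.

**Definition 2.1.** A *triangular system* $\Sigma$ consists of a finite labelled graph $\Gamma$ with vertex set $I$, a *height* function $h:I\to\mathbb Z$, and, for each $j$, a left action $*$ of $G_j$ by automorphisms of the labelled graph $\operatorname{st}(j)$. For $a\in G_i$, $b\in G_j$ and $c\in G_k$ we require:

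- **(T1)** If $i\in\operatorname{st}(j)$, then $h(b*i)=h(i)$. If moreover $h(i)\ge h(j)$, then $b*a=a$.
- **(T2)** If $j\sim k$, $h(j)\le h(k)$ and $i\in\operatorname{st}(j)\cap\operatorname{st}(k)$, then $c*(b*a)=(c*b)*(c*a)$.

The *triangular product* $Q=Q(\Sigma)$ is the quotient of the free product of the $G_i$ by the relations
$$ba=(b*a)\,b\qquad(a\in G_i,\ b\in G_j,\ i\sim j,\ h(i)\le h(j)).\tag{1}$$

A *holonomy map* is a composite of isomorphisms $G_i\to G_{b*i}$, $a\mapsto b*a$. The holonomy maps $G_i\to G_i$ form the group $\operatorname{Hol}(i)$. We say that the *holonomy is finite* if all these groups are finite. Equivalently, there are finitely many holonomy maps.

Note that $G_j$ acts trivially on itself, by (T1).

We recall the definition from [G]. A *quandle system* consists of:

- a poset $I$ with a symmetric relation $\perp$, such that orthogonal elements are incomparable and $i\le j\perp k$ implies $i\perp k$;
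- groups $G_i$ for $i\in I$;
- actions of $G_j$ on $\bigsqcup_{i<j}G_i$ that map groups isomorphically to groups, preserve $\le$ and $\perp$, and satisfy the identity in (T2) whenever $i<j<k$.

In the quandle product, $G_i$ and $G_j$ commute if $i\perp j$, and $bab^{-1}=b*a$ if $i<j$. (In [G] the relation is written $b^{-1}ab=b*a$, which corresponds to right actions. Replacing $b$ by $b^{-1}$ gives our convention.)

**Lemma 2.2.** *A quandle product of finitely many groups is a triangular product with the same factors and the same holonomy.*

*Proof.* Join distinct $i,j$ if they are comparable or orthogonal. Let $h(i)$ be the greatest length of a chain with top element $i$. The group $G_j$ acts by order automorphisms on the down-set $\{i:i<j\}$, so it preserves $h$.

Let $G_j$ act trivially on $G_k$ when $k\ge j$ or $k\perp j$. Every such $k$ is adjacent to every $i<j$. Hence $G_j$ acts by automorphisms on $\operatorname{st}(j)$, and (T1) holds.

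In (T2), either $j<k$ or $j\perp k$.

Suppose $j<k$. If $i<j$, the identity is an axiom. If $i\not<j$, then $c*i\not<c*j$. For $i<k$ this holds because $c$ is an order automorphism. For $i\not<k$ it holds because $c*i=i$ and $c*j<k$. So both sides equal $c*a$.

Suppose $j\perp k$, so that $c*b=b$. If $i<j$, then $i$ and $b*i$ are orthogonal to $k$, and both sides equal $b*a$. The case $i<k$ is symmetric. Otherwise both sides equal $a$.

The two presentations and their holonomy maps coincide. ∎

## 3. Completions and partial actions

**Definition 3.1.** A *completion* of $\Sigma$ is a labelled graph $\hat\Gamma$ containing $\Gamma$ as an induced labelled subgraph, together with a homomorphism $\pi:Q\to\operatorname{Aut}(\hat\Gamma)$ such that
$$\pi(b)(a)=b*a\qquad\text{for all } b\in G_j\text{ and all letters }a\text{ of }\operatorname{st}_\Gamma(j).$$
Put $F=\pi(Q)$. The completion is *finite* if the graph $\hat\Gamma$ and the group $F$ are finite. It is *tight* if every vertex is an $F$-translate of a vertex of $\Gamma$, and the stabiliser in $F$ of each $i\in I$ acts on $G_i$ by holonomy maps.

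Fix a completion with vertex set $V$. Let $P$ be the graph product of the groups $G_v$ over $\hat\Gamma$, and let $E=P\rtimes F$.

**Lemma 3.2.** *The formula $\theta(a)=a\,\pi(a)$, for letters $a$ of $\Gamma$, defines a homomorphism $\theta:Q\to E$.*

*Proof.* It is a homomorphism on $G_j$, because $\pi(G_j)$ fixes $G_j$ pointwise. Take $a,b$ as in (1) and put $a'=b*a$. Then $\pi(a')$ fixes $b$ by (T1), so
$$\theta(b)\theta(a)=b\,a'\,\pi(ba),\qquad \theta(a')\theta(b)=a'\,b\,\pi(a'b).$$
These are equal, since $a'$ and $b$ commute in $P$ and $ba=a'b$ in $Q$. ∎

**Definition 3.3.** A *partial action* of $\Sigma$ on a set $Y$ consists of subsets $Y_j\subseteq Y$ and actions of $G_j$ on $Y_j$, such that for $j\sim k$, $b\in G_j$, $c\in G_k$ and $y\in Y_j\cap Y_k$:

- **(P1)** $cy\in Y_{c*j}$;
- **(P2)** $c(by)=(c*b)(cy)$ if $h(j)\le h(k)$.

Both sides of (P2) are defined, by (P1) and (T1).

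Given a partial action, put $\hat Y=F\times Y$ and identify $Y$ with $\{1\}\times Y$. For $v\in V$ put
$$\hat Y_v=\{(f,y): f^{-1}v\in I\text{ and }y\in Y_{f^{-1}v}\}.$$
For $f'\in F$ and $x\in G_v$ define $f'\cdot(f,y)=(f'f,y)$ and
$$x\cdot(f,y)=\begin{cases}(f\pi(b)^{-1},\,by),\ \text{ where } b=f^{-1}(x),&\text{if }(f,y)\in\hat Y_v,\\ (f,y)&\text{otherwise.}\end{cases}\tag{2}$$

**Lemma 3.4.** *These formulas define an action of $E$ on $\hat Y$. For $b\in G_j$:*

1. *$\theta(b)\,y=by$ for all $y\in Y_j$;*
2. *$\theta(b)\hat Y_i=\hat Y_{b*i}$ for all $i\in\operatorname{st}_\Gamma(j)$.*

*Moreover, $\hat Y_i\cap Y=Y_i$ for all $i\in I$.*

*Proof.* Let $u,v\in V$ be equal or adjacent, let $(f,y)\in\hat Y_u\cap\hat Y_v$, and let $x\in G_v$. Put $i=f^{-1}u$, $j=f^{-1}v$, $b=f^{-1}(x)$ and $f_1=f\pi(b)^{-1}$. Since $\Gamma$ is induced in $\hat\Gamma$, we have $i\in\operatorname{st}_\Gamma(j)$. Therefore
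$$f_1^{-1}u=b*i,\qquad f_1^{-1}(x')=b*f^{-1}(x')\quad(x'\in G_u).\tag{3}$$
By (P1), $x\cdot(f,y)=(f_1,by)$ lies in $\hat Y_u$. As $x$ fixes all points outside $\hat Y_v$, we obtain
$$x\hat Y_u\subseteq\hat Y_u\qquad\text{whenever }x\in G_v\text{ and }u=v\text{ or }u\sim v.\tag{4}$$

*Each $G_v$ acts.* For $u=v$, formula (3) and (T1) give $f_1^{-1}(x')=f^{-1}(x')=:b'$. Thus
$$x'\cdot(x\cdot(f,y))=(f\pi(b'b)^{-1},b'by)=(x'x)\cdot(f,y).$$
So (2) is an action of $G_v$, and the inclusions in (4) are equalities.

*Adjacent groups commute.* Let $u\sim v$, $x\in G_v$ and $x'\in G_u$. If a point lies outside $\hat Y_u$, then so does its image under $x$, and $x'$ fixes both. So $x$ and $x'$ commute at that point. The same holds outside $\hat Y_v$.

Now let $(f,y)\in\hat Y_u\cap\hat Y_v$. Write $b=f^{-1}(x)\in G_j$ and $c=f^{-1}(x')\in G_k$. By symmetry assume $h(j)\le h(k)$, so that $b*c=c$. By (3),
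$$x'\cdot(x\cdot(f,y))=\big(f\pi(cb)^{-1},\,c(by)\big),$$
$$x\cdot(x'\cdot(f,y))=\big(f\pi((c*b)c)^{-1},\,(c*b)(cy)\big).$$
These agree by (1) and (P2). Hence $P$ acts.

Directly from the definitions, $f'\hat Y_v=\hat Y_{f'v}$ and $f'\cdot(x\cdot z)=f'(x)\cdot(f'\cdot z)$. Hence $E$ acts.

If $b\in G_j$ and $y\in Y_j$, then $\pi(b)$ fixes $j$ and $b$, so
$$\theta(b)\cdot(1,y)=b\cdot(\pi(b),y)=(1,by).$$
For $i\in\operatorname{st}_\Gamma(j)$ we have $\theta(b)\hat Y_i=b\cdot\hat Y_{b*i}=\hat Y_{b*i}$, by equality in (4). The last assertion is immediate. ∎

From now on, $Q$ acts on $\hat Y$ through $\theta$.

## 4. Existence of completions

Lemma 3.4 extends partial actions on sets. The main step is to extend partial actions on graphs.

Let $\Delta$ be a finite labelled graph with vertex set $Y$ and groups $H_y$. A *partial action of $\Sigma$ on $\Delta$* consists of actions of the $G_j$ by automorphisms on induced labelled subgraphs $\Delta_j$, which form a partial action on the letters. They then also form a partial action on $Y$. Its *holonomy maps* are the composites of the isomorphisms $H_y\to H_{by}$, including the identities.

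**Proposition 4.1.** *Suppose that $\Sigma$ has a completion and acts partially on $\Delta$. Then $\Delta$ is an induced labelled subgraph of a labelled graph $\hat\Delta$ with an action of $Q$ such that:*

1. *each $b\in G_j$ acts on $\Delta_j$ as prescribed;*
2. *every vertex is a translate of a vertex of $\Delta$, and the stabiliser of $y\in Y$ acts on $H_y$ by holonomy maps.*

*If the completion is finite and the partial action has finitely many holonomy maps, then $\hat\Delta$ is finite and $Q$ acts through a finite group.*

*Proof.* **Step 1: vertices and groups.** Apply Lemma 3.4 to $Y$, obtaining the $Q$-set $\hat Y$ and the subsets $\hat Y_i$. Apply it also to the letters of $\Delta$. The projection
$$F\times\bigsqcup_yH_y\longrightarrow F\times Y=\hat Y$$
is $Q$-equivariant, and the fibre over $(f,y)$ is a copy of $H_y$. By (2), every element of $Q$ maps fibres to fibres by holonomy maps.

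**Step 2: an enlarged system.** Form $\Sigma^+$ by adding the elements of $Y$ to $\Gamma$ as new vertices. Give them trivial groups and a common height smaller than all old heights. Join $y\in Y$ to $j\in I$ exactly when $y\in Y_j$. Add no edges between new vertices.

The star of $j$ now has vertex set $\operatorname{st}_\Gamma(j)\sqcup Y_j$. The group $G_j$ acts on both parts, and preserves adjacency by (P1). Axiom (T1) is clear. In (T2), if $j$ is new then both sides equal $c*a$. If $j$ is old then so is $k$, and the identity is (T2) for $\Sigma$ or (P2), according as $i$ is old or new. So $\Sigma^+$ is a triangular system, and $Q(\Sigma^+)=Q$.

We construct a completion of $\Sigma^+$. Its vertex set is
$$(V\times2^{\hat Y})\ \sqcup\ \hat Y,$$
with the group $G_v$ at $(v,S)$ and trivial groups on $\hat Y$. Join $(v,S)$ to $(v',S')$ when $v\sim v'$. Join $(v,S)$ to $z\in\hat Y$ when $z\in S$. The group $Q$ acts by automorphisms, through its actions on $\hat\Gamma$ and $\hat Y$.

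Embed the graph of $\Sigma^+$ by $i\mapsto(i,\hat Y_i)$ and $y\mapsto y$. The image is induced, since $\hat Y_i\cap Y=Y_i$. By Lemma 3.4(1) and (2), this is a completion. It is finite if the given completion is.

**Step 3: edges.** Let $W$ be a second copy of $Y$. For $j\in I$, let $W_j=Y_j$ with the given action. For a new vertex $y$, let $W_y$ be the set of neighbours of $y$ in $\Delta$, with the trivial group acting.

This is a partial action of $\Sigma^+$. The only new condition that is not trivial is
$$b(W_y\cap W_j)\subseteq W_{by}\qquad(b\in G_j,\ y\in Y_j),$$
and it holds because $b$ is an automorphism of the induced subgraph $\Delta_j$.

Apply Lemma 3.4 to $W$, using the completion of $\Sigma^+$ from Step 2. We obtain a $Q$-set $\hat W\supseteq W$ extending the partial action, and subsets $\hat W_y$ with
$$\hat W_y\cap W=W_y,\qquad b\,\hat W_y=\hat W_{by}\quad(b\in G_j,\ y\in Y_j).\tag{5}$$

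**Step 4: the graph.** Consider the $Q$-set $\hat Y\times\hat W\times2^{\hat W}$. Label $(z,w,S)$ by the group over $z$ from Step 1. Join distinct vertices $(z,w,S)$ and $(z',w',S')$ when $w\in S'$ and $w'\in S$. Then $Q$ acts by automorphisms of this labelled graph.

By (5), the map $y\mapsto(y,y,\hat W_y)$ embeds $\Delta$ as an induced labelled subgraph, and assertion (1) holds. Let $\hat\Delta$ be the subgraph induced on the orbits of the vertices of $\Delta$. Assertion (2) follows from Step 1.

If the completion is finite, all the vertex sets above are finite. If in addition there are finitely many holonomy maps, Step 1 shows that $Q$ induces only finitely many automorphisms of $\hat\Delta$. ∎

**Theorem 4.2.** *Every triangular system has a tight completion. It has a finite tight completion if and only if its holonomy is finite.*

*Proof.* Holonomy maps are restrictions of elements of $F$, which gives "only if". For the existence statements we induct on $|I|$. The empty system is its own completion.

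Let $I'$ be the set of vertices whose height is not minimal. By (T1), $\Sigma$ restricts to a triangular system $\Sigma'$ on $I'$. Killing the factors of minimal height respects the relations (1), so it defines a homomorphism $Q\to Q(\Sigma')$.

The system $\Sigma'$ acts partially on the *whole* labelled graph $\Gamma$, with $G_j$ acting on $\operatorname{st}_\Gamma(j)$. Indeed, (P1) holds because $G_k$ preserves adjacency in $\operatorname{st}_\Gamma(k)$, and (P2) is (T2). The holonomy maps of $\Sigma'$ and of this partial action are holonomy maps of $\Sigma$.

By induction, $\Sigma'$ has a completion. Proposition 4.1 extends the partial action to an action of $Q(\Sigma')$ on a labelled graph $\hat\Gamma\supseteq\Gamma$. Let $Q$ act through $Q(\Sigma')$. The factors of minimal height then act trivially, which by (T1) agrees with their actions on their stars. So we have a tight completion of $\Sigma$. If the holonomy is finite, it is finite by induction and the last assertion of Proposition 4.1. ∎

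## 5. Algebraic consequences

**Proof of Theorem A.** Take a finite tight completion. Let $\Sigma$ act partially on $Y=Q$ by left multiplication, with $Y_j=Q$ for all $j$. Condition (P2) is relation (1).

By Lemma 3.4, $E=P\rtimes F$ acts on $F\times Q$, and
$$\theta(q)\cdot(1,y)=(1,qy).\tag{6}$$
By (2), this action commutes with right multiplication on the second coordinate. So $E$ permutes the finitely many sets $\{f\}\times Q$.

Let $E_0$ be the stabiliser of $\{1\}\times Q$. It has finite index and contains $\theta(Q)$. Each $e\in E_0$ acts on $\{1\}\times Q$ as left multiplication by some $\rho(e)\in Q$. Then $\rho:E_0\to Q$ is a homomorphism, and $\rho\circ\theta=\mathrm{id}_Q$ by (6). ∎

Let $r_v:P\to G_v$ denote the retraction that kills the other vertex groups.

**Proof of Corollary E.** Linearity over $\mathbb C$ passes to graph products over finite graphs [BN], to finite extensions and to subgroups. Type $F_n$ passes to graph products over finite graphs [Al2, Co], between commensurable groups, and to retracts [Al1]. With Theorem A, this proves the "if" directions of (1) and (2).

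Conversely, $G_i$ embeds in $Q$, because $\theta(a)=a\pi(a)\ne1$ for $a\neq1$. Put $N=\ker\pi$. The homomorphism $r_i\theta:N\to G_i$ is the identity on $N\cap G_i$. So this finite-index subgroup of $G_i$ is a retract of its preimage, which has finite index in $Q$. The "only if" directions follow.

A virtual retract of a finitely generated group is undistorted, so $Q$ quasi-isometrically embeds in $P$. Part (3) therefore follows from the same statement for graph products [G4, Proposition 5.42]. ∎

For any completion, write $\theta(q)=\Phi(q)\pi(q)$ with $\Phi(q)\in P$. Then
$$\Phi(qa)=\Phi(q)\cdot\pi(q)(a)\qquad\text{for every letter }a\text{ of }\Gamma.\tag{7}$$
The map $\Phi$ is injective. Indeed, if $\Phi(q)=\Phi(q')$, then $\theta(q^{-1}q')$ lies in $F$ and so preserves the second coordinate of $F\times Q$. Formula (6), which does not use finiteness, gives $q=q'$.

Consider words in non-identity letters. A *flip* replaces consecutive letters $ab$, from adjacent vertices, by $b'a'$, where $b'=a*b$ and $a'=(b')^{-1}*a$. By (T1) and (1), this preserves the element of $Q$ represented. A word is *reduced* if no sequence of flips produces two consecutive letters from the same vertex. A shortest word for an element is reduced. For quandle products, the next lemma is also in [G].

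**Lemma 5.1.** *A nonempty reduced word represents a nontrivial element of $Q$.*

*Proof.* By (7), $\Phi(a_1\cdots a_n)=x_1\cdots x_n$, where $x_k=\pi(a_1\cdots a_{k-1})(a_k)$. The automorphism $\pi(a_1\cdots a_k)$ sends $(a_k,a_{k+1})$ to $(x_k,x_{k+1})$. So the vertices of $x_k,x_{k+1}$ are equal, or adjacent, exactly when those of $a_k,a_{k+1}$ are.

A flip at position $k$ exchanges $x_k$ and $x_{k+1}$ and leaves the other $x_l$ unchanged. Hence $x_1\cdots x_n$ is a reduced word in the graph product $P$. It is nontrivial by Green's normal form theorem [Gr]. ∎

**Proof of Theorem D.** The group $G_i\rtimes\operatorname{Hol}(i)$ is residually finite if and only if

$(\ast)$ the $\operatorname{Hol}(i)$-invariant normal subgroups of finite index in $G_i$ have trivial intersection.

For "only if", intersect finite-index normal subgroups with $G_i$. For "if", use the maps to the finite groups $(G_i/M)\rtimes\operatorname{Aut}(G_i/M)$. Characteristic subgroups show that $(\ast)$ holds when $G_i$ is finitely generated and residually finite.

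The factors embed in $Q$ by Lemma 5.1, and holonomy maps are induced by conjugation in $Q$. So residual finiteness of $Q$ implies $(\ast)$.

Conversely, assume $(\ast)$ for all $i$. Let $q\ne1$ have a shortest word $a_1\cdots a_n$. Call a family of finite-index normal subgroups $M_i\le G_i$ *invariant* if every holonomy map $G_i\to G_{i'}$ takes $M_i$ onto $M_{i'}$.

A subgroup as in $(\ast)$ extends to an invariant family: transport it by holonomy maps, and take the whole group at the vertices not reached. Intersecting finitely many such families, we find an invariant family $(M_i)$ containing none of the letters $a_k$.

By induction on height, define
$$N_j=M_j\cap\ker\Big(G_j\curvearrowright\bigsqcup_{i<j}G_i/N_i\Big).$$
We check along the way that this family is invariant. Invariance at smaller heights makes the displayed action well defined. It is an action on a finite set, so $N_j$ has finite index. If $j<k$ and $c\in G_k$, then $c$ induces a bijection
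$$\bigsqcup_{i<j}G_i/N_i\longrightarrow\bigsqcup_{i<c*j}G_i/N_i.$$
By (T2), it intertwines the action of $b\in G_j$ with that of $c*b$. Hence $c*N_j=N_{c*j}$.

The finite groups $G_i/N_i$ therefore form a quandle system, whose product $\bar Q$ is a quotient of $Q$. The images of the $a_k$ are non-identity letters, and flips commute with passing to the quotient. So the image word is reduced, and $q$ survives in $\bar Q$ by Lemma 5.1.

Finally, $\bar Q$ is residually finite by Theorem A, since graph products of finite groups are residually finite [Gr]. ∎

## 6. Non-positive curvature

We now prove Theorem B. Deleting the vertices with trivial groups changes neither $Q$ nor the holonomy of the other factors, so we assume that all factors are nontrivial. Fix a finite tight completion.

### 6.1. Prisms

The group $E$ acts on the set $P$ by $(pf)\cdot p'=p\,f(p')$. Through $\theta$, the group $Q$ acts simply transitively on $C=\Phi(Q)$. For $p=\Phi(q)$ put $L(p)=\pi(q)I\subseteq V$.

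If $v\in L(p)$ and $x\in G_v$, then
$$px\in C\qquad\text{and}\qquad L(px)\cap\operatorname{st}_{\hat\Gamma}(v)=L(p)\cap\operatorname{st}_{\hat\Gamma}(v).\tag{8}$$
To see this, write $x=\pi(q)(b)$ with $b\in G_j$. Then $px=\Phi(qb)$ by (7), and both intersections equal $\pi(q)\operatorname{st}_\Gamma(j)$.

By a *clique* we mean a possibly empty set of pairwise adjacent vertices. For a clique $\tau$, put $G_\tau=\prod_{v\in\tau}G_v\le P$. A *prism of type $\tau$* is a coset $pG_\tau$ with $p\in C$ and $\tau\subseteq L(p)$.

By (8), such a prism lies in $C$, and $\tau\subseteq L(p')$ for each of its points $p'$. A nonempty intersection of two prisms is therefore a prism. Each point lies in finitely many prisms, and $Q$ permutes the prisms. On a prism $R$ of type $\tau$, the map $(r_v)_{v\in\tau}$ is a bijection onto $G_\tau$. For $v\notin\tau$, the map $r_v$ has a constant value $r_v(R)$.

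### 6.2. A CAT(0) space

Suppose that for each $v\in V$ we are given a proper CAT(0) space $X_v$ containing the set $G_v$ as a closed discrete subset. Products carry the $\ell^2$ metric.

Let $Z$ be the set of pairs $(R,x)$, where $R$ is a prism, of type $\sigma$ say, and $x\in\prod_{v\in V}X_v$ satisfies
$$x_v\notin G_v\quad(v\in\sigma),\qquad x_v=r_v(R)\quad(v\notin\sigma).$$
We identify $C$ with the set of pairs for which $\sigma=\varnothing$.

For a prism $S$ of type $\tau$, define the *cell* $Z_S=\{(R,x)\in Z:R\subseteq S\}$. The map $(R,x)\mapsto(x_v)_{v\in\tau}$ identifies $Z_S$ with $\prod_{v\in\tau}X_v$. Also $Z_S\cap Z_{S'}=Z_{S\cap S'}$, read as empty when the prisms are disjoint.

Give $Z$ the *chain pseudometric*: the infimum of the lengths of finite chains whose consecutive points lie in a common cell. Any two points are joined by a chain, because the factors generate $Q$.

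**Lemma 6.1.** *Let $\Lambda$ be a finite graph with a pointed complete CAT(0) space $B_v$ at each vertex. Let $T_\Lambda\subseteq\prod_vB_v$ be the union of the subproducts $\prod_{v\in\tau}B_v$ over all cliques $\tau$, the other coordinates being at the basepoints. With the chain metric, $T_\Lambda$ is complete and CAT(0).*

*Proof.* For an induced subgraph $\Lambda'$, coordinate projection is a 1-Lipschitz retraction $T_\Lambda\to T_{\Lambda'}$. So $T_{\Lambda'}$ is isometrically embedded.

Choose a vertex $v$, with link $\Lambda'$. Then $T_\Lambda$ is obtained by gluing $T_{\Lambda-v}$ and $T_{\Lambda'}\times B_v$ along $T_{\Lambda'}$. By induction, both pieces are complete CAT(0) spaces, and $T_{\Lambda'}$ is complete and convex in each. The gluing theorem [BH, II.11.1] applies. ∎

**Proposition 6.2.** *The space $Z$ is a locally compact, locally CAT(0), simply connected length space. Its cells form a locally finite closed cover.*

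*Proof.* The projection $Z\to\prod_vX_v$ is isometric on cells, hence 1-Lipschitz. In particular, cells are isometrically embedded.

*Local structure.* Let $z=(R,x)$ with $R=pG_\sigma$. Let $\Lambda$ be the subgraph induced on the vertices of $L(p)\setminus\sigma$ adjacent to all of $\sigma$. The prisms containing $R$ are the $pG_{\sigma\cup\tau}$ with $\tau$ a clique of $\Lambda$.

Choose $\varepsilon>0$ so that each closed ball $B_v=\bar B(x_v,\varepsilon)$ contains no point of $G_v$ except possibly $x_v$. Put
$$U=\{(R',x')\in Z:R'\supseteq R,\ x'_v\in B_v\text{ for all }v\}.$$
The projection identifies $U$, compatibly with cells, with
$$\prod_{v\in\sigma}B_v\times T_\Lambda,\tag{9}$$
where $B_v$ has basepoint $x_v$.

Every cell meeting $U$ contains $z$. A point of such a cell lies in $U$ as soon as all its coordinates lie in the balls $B_v$. Hence a chain of length at most $\varepsilon$ starting at $z$ stays in $U$.

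It follows that the pseudometric is a metric, and that the open $\varepsilon/3$-ball about $z$ is isometric to the corresponding ball in (9). By Lemma 6.1, this proves everything except simple connectivity.

*Simple connectivity.* Let $\tilde Z\to Z$ be the universal cover. Cells are contractible, so they lift. By (7), $\Phi(qG_i)=\Phi(q)G_{\pi(q)i}$ is a prism.

Let $\tilde p$ lie over $\Phi(q)$ and let $a\in G_i$. Lift the cell of $\Phi(qG_i)$ through $\tilde p$, and define $\tilde p\cdot a$ to be the point of this lift over $\Phi(qa)$. This defines a right action of the free product of the factors on the preimage of $C$.

Consider a relation $ba=(b*a)b$ from (1). Starting at $\Phi(q)$, both sides use only cells contained in the cell of the prism $\Phi(q)G_{\{u,v\}}$, where $u=\pi(q)(b*i)$ and $v=\pi(q)j$. That cell lifts, so the two sides act identically. Thus the action factors through $Q$.

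Fix $\tilde p_0$ over $1\in C$, and put $s(\Phi(q))=\tilde p_0\cdot q$. Any two points of a prism $S$ are connected by a sequence of subprisms of the form $\Phi(qG_i)$. So the lift of $Z_S$ through $s(p)$ does not depend on $p\in S$.

These lifts agree on overlaps, since a nonempty overlap is connected and meets $C$. They define a continuous section of the covering. Hence $Z$ is simply connected. ∎

### 6.3. The action

Suppose in addition that for each $v$ a finite-index subgroup $K_v\le G_v$ acts geometrically on $X_v$, extending left multiplication on $G_v$. Identify $\ker\pi$ with a subgroup of $P$ through $\theta$, and put
$$N=\{n\in\ker\pi: r_v(n)\in K_v\text{ for all }v\}.$$
This subgroup has finite index in $Q$. It acts isometrically on $Z$ by
$$n(R,x)=\big(nR,(r_v(n)x_v)_v\big).$$

**Lemma 6.3.** *The action of $N$ is geometric, and $Z$ is CAT(0). If every $K_v$ acts freely, so does $N$.*

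*Proof.* There are finitely many $N$-orbits in $C$, hence finitely many orbits of prisms. The stabiliser of $S=pG_\tau$ is $N_S=N\cap pG_\tau p^{-1}$. Two points of $S$ in the same $N$-orbit are in the same $N_S$-orbit, so $N_S$ has finite index in $pG_\tau p^{-1}$.

Therefore $(r_v)_{v\in\tau}$ identifies $N_S$ with a finite-index subgroup of $\prod_{v\in\tau}K_v$. It acts geometrically on $Z_S$, and freely if the $K_v$ act freely. The cover by cells is locally finite, so $N$ acts geometrically on $Z$. An element fixing $(R,x)$ lies in $N_R$, which gives the assertion on freeness.

A locally compact metric space with a cocompact isometric action is complete. By Proposition 6.2 and the Cartan–Hadamard theorem [BH, II.4.1], $Z$ is CAT(0). ∎

**Proof of Theorem B(1).** Choose a representative $i\in I$ of each $F$-orbit in $V$. Take a CAT(0) space, necessarily proper, with a geometric action of $G_i\rtimes\operatorname{Hol}(i)$. The finite group $\operatorname{Hol}(i)$ fixes a point $o$. In the cubical case we may take $o$ to be a vertex, after one subdivision.

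For each $g\in G_i$, attach a unit segment at $go$, and identify its free endpoint with $g$. The resulting space $X_i$ is CAT(0). The group $G_i\rtimes\operatorname{Hol}(i)$ acts geometrically on it, and acts on the subset $G_i$ by $(g\alpha)\cdot g'=g\,\alpha(g')$.

The group $E$ acts on $\bigsqcup_vG_v$ by
$$(pf)\cdot x=r_{fv}(p)\,f(x)\qquad(x\in G_v).$$
By tightness, the stabiliser of $i$ maps to $G_i\rtimes\operatorname{Hol}(i)$ by $pf\mapsto r_i(p)\,f|_{G_i}$. So it acts on $X_i$. Inducing these actions up to $E$ gives spaces $X_v\supseteq G_v$ for all $v$, with an isometric action of $E$ on $\bigsqcup_vX_v$ extending its action on $\bigsqcup_vG_v$.

Thus $E$ acts on $\prod_vX_v$, and the map $(r_v)_v:P\to\prod_vX_v$ is $E$-equivariant. Consequently all of $Q$ acts isometrically on $Z$, by
$$q(R,x)=(\theta(q)R,\theta(q)x).$$
Take $K_v=G_v$ in Lemma 6.3. Then $Z$ is CAT(0), and the finite-index subgroup $N$ acts geometrically. Hence so does $Q$.

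If the $X_v$ are cube complexes, then the cells are cube complexes glued along subcomplexes. So $Z$ is a CAT(0) cube complex, and the action is cubical. ∎

**Proof of Theorem B(2).** For each $v$, choose a finite-index subgroup $K_v\le G_v$ acting freely and cocompactly on a CAT(0) cube complex, whose quotient has a local isometry to a Salvetti complex. Choose a $K_v$-equivariant map from $G_v$ to the vertices of this CAT(0) complex. For each $g\in G_v$, attach an edge at the image of $g$, and identify its free endpoint with $g$. Call the result $X_v$.

The quotient $K_v\backslash X_v$ has finitely many new edges. Sending each to a new free generator gives a local isometry
$$\lambda_v:K_v\backslash X_v\to\operatorname{Sal}(\Omega_v)$$
to the Salvetti complex of a finite graph $\Omega_v$.

Form $\Omega$ from $\bigsqcup_v\Omega_v$ by joining every vertex of $\Omega_u$ to every vertex of $\Omega_v$ whenever $u\sim v$. The map $(R,x)\mapsto(\lambda_v(K_vx_v))_v$ is cubical and $N$-invariant. On a cell of type $\tau$, all coordinates outside the clique $\tau$ go to the base vertex. So we obtain a map
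$$N\backslash Z\longrightarrow\operatorname{Sal}(\Omega)\subseteq\prod_v\operatorname{Sal}(\Omega_v).$$

By (9), the link of a vertex $(R,x)$ of $Z$ is a flag complex built from the links of the $x_v$, for $v\in\sigma\cup\Lambda$. Link vertices belonging to distinct $u,v$ are adjacent exactly when $u\sim v$. The link in $\operatorname{Sal}(\Omega)$ is built by the same rule from the links in the $\operatorname{Sal}(\Omega_v)$.

Each $\lambda_v$ embeds links as full subcomplexes, so our map does too. It is therefore a local isometry. By Lemma 6.3, $N\backslash Z$ is compact with fundamental group $N$. ∎

## 7. The hypotheses cannot be dropped

Theorem A needs finite holonomy. Every semidirect product is a quandle product of two groups, and Formanek and Procesi [FP] found a nonlinear semidirect product of two finitely generated free groups.

The height function is also needed. It is not enough that, for each pair of adjacent generators, one of the two fixes the other.

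**Proposition 7.1.** *Let $G$ have generators $t$ and $a_\epsilon,b_\epsilon,c_\epsilon,d_\epsilon$ for $\epsilon\in\mathbb F_2$, and the following relations for all $\delta,\epsilon\in\mathbb F_2$:*
$$a_\delta b_\epsilon a_\delta^{-1}=b_{\epsilon+\delta},\quad b_\delta c_\epsilon b_\delta^{-1}=c_{\epsilon+\delta},\quad c_\delta d_\epsilon c_\delta^{-1}=d_{\epsilon+\delta},\quad d_\delta a_\epsilon d_\delta^{-1}=a_{\epsilon+\delta},$$
$$[t,a_\epsilon]=[t,c_\epsilon]=1.$$
*Then $G$ acts geometrically on a product of two trees and is not residually finite.*

Here the defining graph $K_{4,5}$ has no triangles, each generator acts on its star, and the holonomy is trivial. What fails is the existence of heights: the $a$'s move the $b$'s, which move the $c$'s, which move the $d$'s, which move the $a$'s.

*Proof.* The presentation complex is a square complex with one vertex. Its link is the complete bipartite graph between $\{a_\epsilon,c_\epsilon\}^{\pm1}$ and $\{b_\epsilon,d_\epsilon,t\}^{\pm1}$. So its universal cover is a product of two trees, and $b_0,b_1,d_0,d_1,t$ freely generate a free subgroup [Wi].

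The relations give rules for pushing the letters $a_\epsilon,c_\epsilon$ to the right:
$$a_\delta b_\epsilon=b_{\epsilon+\delta}a_\delta,\quad a_\delta d_\epsilon=d_\epsilon a_{\delta+\epsilon},\quad c_\delta b_\epsilon=b_\epsilon c_{\delta+\epsilon},\quad c_\delta d_\epsilon=d_{\epsilon+\delta}c_\delta.$$

Suppose that $G$ is residually finite. Choose a homomorphism $\phi$ to a finite group that separates the four elements $yty^{-1}$, for $y\in\{b_0,b_1,d_0,d_1\}$.

Let $g$ be a positive word in the $a_\epsilon,c_\epsilon$ with $\phi(g)=1$. Pushing $g$ through a letter $y$ gives $gy=y'g'$. Since $g'$ commutes with $t$,
$$g\,(yty^{-1})\,g^{-1}=y'ty'^{-1}.$$
Applying $\phi$ gives $y'=y$, and then $\phi(g')=1$. By induction, pushing $g$ through any infinite positive word in the $b_\epsilon,d_\epsilon$ leaves that word unchanged. This applies to $g=(a_0c_0)^m$ for some $m\ge1$.

Encode the word $b_{\beta_0}d_{\gamma_0}b_{\beta_1}d_{\gamma_1}\cdots$ by the column vector with entries $\sum\beta_nz^n$ and $\sum\gamma_nz^n$ in $\mathbb F_2[[z]]$. Pushing $a_0$ through the word adds $\sum_{k<n}\gamma_k$ to $\beta_n$. Pushing $c_0$ through it adds $\sum_{k\le n}\beta_k$ to $\gamma_n$. So $a_0c_0$ acts by the matrix
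$$M=\begin{pmatrix}1&\frac z{1-z}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\frac1{1-z}&1\end{pmatrix},$$
and we have shown that $M^m=1$. But $\operatorname{tr}M=z/(1-z)^2$ is transcendental over $\mathbb F_2$, so $M$ has infinite order. This is a contradiction. ∎
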